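\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title{\textbf{Heterogeneity-Robust Estimators for Panel Vector Autoregressions, With a Fixed Number of Periods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study panel vector autoregressions where each unit has its own coefficients, intercept, initial condition, and shock distribution. Pooled estimators can then have the wrong sign, and averaging unit-level regressions requires long panels. We show that with $d$ variables, $d^2+7d+1$ periods identify a convex combination of units' coefficient matrices. Its weights have a closed form, and it can be estimated at the parametric rate. With $O(d^3)$ periods, every unit can be given a strictly positive weight. Similar results hold for impulse responses, long-run effects, and models with latent states. We assume serially independent shocks with time-invariant variances. The unweighted average is not identified with any finite number of periods.
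\end{abstract}

\section{Introduction}

Vector autoregressions (VARs) are a standard way to study variables that feed back into one another in panel data \citep{hnr,ab91}. For instance, a firm's output depends on its employment, and its next hiring decision responds to its output. Stack the $d$ variables of unit $i$ at period $t$ in a vector $Y_{i,t}$, and consider the model
\begin{equation}\label{eq:model}
Y_{i,t}=a_i+A_iY_{i,t-1}+\varepsilon_{i,t},\qquad t=1,\dots,T.
\end{equation}
The usual estimators let $a_i$ vary across units, but not $A_i$. \citet{ps95} show that in dynamic models with heterogeneous slopes, pooled estimators are inconsistent for the average slope. Their remedy, which averages unit-by-unit regressions, requires $T\to\infty$.

\medskip
Pooling may even create effects that no unit has. Let $d=2$ and $a_i=0$, and suppose that both variables are stationary with variance one. For half of the units, $A_i=\rho I$ and the variables' correlation is $r$. For the other half, $A_i=-\rho I$ and their correlation is $-r$. No variable affects the other. Yet, with $\Gamma_i$ denoting unit $i$'s variance matrix, the pooled regression converges to
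\[
E(A_i\Gamma_i)E(\Gamma_i)^{-1}=\begin{pmatrix}0&\rho r\\ \rho r&0\end{pmatrix}.
\]
The culprit is that the weights $\Gamma_i$ are matrices. A convex combination $E(w_iA_i)/E(w_i)$, with scalar weights $w_i\geq 0$, cannot behave in this way: each of its entries lies in the range of the corresponding unit-level effects.

\medskip
Is any such combination identified when $T$ is fixed and heterogeneity is unrestricted? To our knowledge, this question was open for every $d\geq 2$. We show that the answer is positive if each unit's shocks are independent over time, with a constant variance. We need no stationarity of initial conditions, no functional form for the shocks' distribution, no exogenous covariate, and no independence between the various sources of heterogeneity.

\medskip
The scalar case conveys part of the idea. Let $d=1$, $A_i=\rho_i$, and $V(\varepsilon_{i,t}|i)=\sigma_i^2$. Let $\Delta$ denote first differences, and drop the index $i$ on $Y$ and $\varepsilon$. As $\Delta Y_{t+1}=\rho_i\Delta Y_t+\Delta\varepsilon_{t+1}$,
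\begin{equation}\label{eq:intro1}
\Delta Y_1\Delta Y_4-\Delta Y_2\Delta Y_3=\Delta Y_1\Delta\varepsilon_4-\Delta\varepsilon_2\Delta Y_3.
\end{equation}
Each product on the right contains a shock, so the initial condition drops out of its expectation. A short calculation yields
\begin{align}
E(\Delta Y_1\Delta Y_4-\Delta Y_2\Delta Y_3|i)&=\sigma_i^2(1-\rho_i)^2,\label{eq:intro2}\\
E(\Delta Y_1\Delta Y_5-\Delta Y_2\Delta Y_4|i)&=\sigma_i^2(1-\rho_i)^2\rho_i.\label{eq:intro3}
\end{align}
Averaging each equation across units and taking the ratio gives a convex combination of the $\rho_i$s.

\medskip
With several variables, covariances only deliver matrix weights. To make those weights scalar, one would like to multiply each unit's covariance matrix by its adjugate. But this requires estimating products of a unit's covariances from one short series, and products of observations also load on the initial condition and on the shocks' higher moments. Our main tool is a $2d\times 2d$ determinant that generalizes \eqref{eq:intro1}. Each of its terms contains shocks from at least $d$ different dates, and has at most $d$ other factors. To have a non-zero mean, a term must therefore match those shocks one-to-one with those factors. No factor is left to carry the initial condition or a third moment. The determinant's mean thus depends only on $A_i$ and on the shocks' variance, whatever happened before. It follows that determinants computed on consecutive stretches of the data can be multiplied, as if they came from independent replications of the unit.

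\medskip
We derive four results. First, $T\geq d^2+7d$ suffices to identify a convex combination of the $A_i$s, with closed-form weights that are strictly positive unless $A_i$ has a repeated eigenvalue. The estimator is a ratio of two sample means. A few more periods give impulse responses and long-run effects. Second, with $T$ of order $d^3$, all units can be weighted strictly positively, and with finitely many periods the same holds for any rational function of their parameters. Third, our approach extends to linear models with latent states, for instance with measurement error. Fourth, those results have limits. The unweighted mean $E(A_i)$ is not identified for any $T$. Strictly positive weights require $T\geq d$. And no polynomial moments yield a convex combination if variances can change freely over time.

\medskip
Section \ref{sec:setup} introduces the model. Sections \ref{sec:pos} and \ref{sec:neg} contain our positive and negative results, and Section \ref{sec:rec} draws their practical implications. Proofs are gathered in Section \ref{sec:proofs}.

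\subsection*{Related literature}

Our paper contributes to the literature on random coefficients in short panels. With strictly exogenous regressors, \citet{ch92}, \citet{abo12}, and \citet{gp12} identify features of the coefficients' distribution. We borrow from them the idea of eliminating a unit's coefficients with a projection or a determinant. With lagged outcomes or feedback, \citet{ch22} and \citet{lee} show that the mean coefficient need not be point identified, and \citet{lee} derives bounds. Those two papers only restrict the shocks' conditional mean, so our assumptions are stronger than theirs. \citet{bon} surveys this literature, and calls for methods that allow for both feedback and heterogeneous effects.

\medskip
The closest point-identification results are for one autoregressive variable. Building on \citet{rob}, \citet{py} identify moments of $\rho_i$ from autocorrelations of first differences. They assume that those differences are stationary and that $\sigma_i^2$ is independent of $\rho_i$. Without that independence, their formulas give variance-weighted moments, so the stationary scalar case of our result is implicit in their work. They allow for unit roots and conditional heteroscedasticity, but leave aside higher-order models and regressors. \citet{msw} rely on Gaussian shocks and a completeness condition. \citet{ty} identify the distribution of the coefficients using continuously distributed, strictly exogenous covariates, while assuming common coefficients on the covariates subject to feedback. In our model, all variables are subject to feedback and all coefficients are heterogeneous. \citet{oy} study heterogeneous autocovariances without a model, but with $T\to\infty$.

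\medskip
Finally, our target follows the treatment-effect literature, where estimands are assessed by the sign of their weights \citep{ia,dcdh}. \citet{mtt} give a convex-weights interpretation to dynamic-panel estimands, under sequential exchangeability and restrictions on effects' heterogeneity. Constant variances are used as a source of moment conditions by \citet{as95}, in a model with a common slope.

\section{Setup, notation, and main definitions}\label{sec:setup}

\paragraph{Data and types.} We observe $Y_0,\dots,Y_T\in\mathbb{R}^d$, generated by \eqref{eq:model}, for $N$ units drawn independently from a population. We omit the index $i$ from now on. A unit's \emph{type} is $(a,A,Y_0,F_1,\dots,F_T)$, where $F_t$ is the distribution of its period-$t$ shock. The distribution of types is unrestricted.

\begin{assumption}\label{as:main} (Heterogeneous VAR) Conditional on the type:
\begin{enumerate}
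\item The shocks $\varepsilon_t\sim F_t$ are independent, with mean zero and finite moments of all orders.
\item Their variance $\Sigma$ is positive definite and does not depend on $t$.
\item The eigenvalues $\lambda=(\lambda_1,\dots,\lambda_d)$ of $A$ have modulus less than one.
\end{enumerate}
\end{assumption}
Shocks may be discrete, skewed, and correlated across equations, and their higher moments may change over time. We call $A$ \emph{stable} if it satisfies Point 3.

\paragraph{Notation.} Let $\mu=(I-A)^{-1}a$ and $\Gamma=\sum_{j\geq0}A^j\Sigma A'^j$ be the unit's long-run mean and stationary variance. Let $E_t$ denote the expectation conditional on the type and on the shocks up to period $t$. In particular, $E_0$ conditions on the type only. Let
\[
V(\lambda)=\prod_{k<l}(\lambda_l-\lambda_k),\qquad
\Pi(\lambda)=V(\lambda)^2\prod_k(1-\lambda_k)^2\prod_{k<l}(1-\lambda_k\lambda_l).
\]

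\begin{definition}\label{def:est}
A function $g(a,A,\Sigma)$ is $L$-estimable if there is a polynomial $S$, which does not depend on the type, such that $E_0[S(Y_0,\dots,Y_L)]=g(a,A,\Sigma)$ at every type. A matrix is $L$-estimable if its entries are.
\end{definition}

\paragraph{From estimability to identification.} Let $\theta$ be a unit-level parameter. Suppose that $w\geq0$, and that $w$ and $w\theta$ are $T$-estimable, by polynomials $\cD$ and $\cN$. Then, by iterated expectations,
\begin{equation}\label{eq:ratio}
\theta_w\equiv\frac{E(w\theta)}{E(w)}=\frac{E(\cN)}{E(\cD)}.
\end{equation}
Thus the convex combination $\theta_w$ is identified. Whenever we use \eqref{eq:ratio}, we assume that $\cD$ and $\cN$ are integrable in the population and that $P(w>0)>0$.

\paragraph{A regression with feedback is a special case.} Consider
\[
y_t=\alpha+\rho y_{t-1}+\beta x_t+u_t,\qquad x_{t+1}=\tilde\alpha+\phi x_t+\gamma y_t+v_{t+1},
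\]
where all six coefficients are unit-specific. This is \eqref{eq:model} with $Y_t=(y_t,x_{t+1})'$, and the first row of $A$ is $(\rho,\beta)$. If $w$ and $wA$ are estimable, we identify a convex combination of the short-run effects $\beta$. If moreover $\rho<1$ for all units, $E(w\beta)/E(w(1-\rho))$ is a convex combination of the long-run effects $\beta/(1-\rho)$.

\paragraph{So is a VAR with $p$ lags.} Stack the observations in non-overlapping blocks of $p$ periods, most recent first. The blocks follow \eqref{eq:model}, with $A$ equal to the $p$th power of the companion matrix. The last block row of that matrix lists the original coefficients. The blocks' shocks are an invertible linear function of $p$ original shocks, so Assumption \ref{as:main} carries over.

\section{Convex combinations of unit-level effects are identified}\label{sec:pos}

\subsection{A convex combination with closed-form weights}

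\begin{theorem}\label{th:closed}
Suppose Assumption \ref{as:main} holds, and let
\begin{equation}\label{eq:w}
w=\det\Sigma\,\det\Gamma\;V(\lambda)^4\prod_k(1-\lambda_k)^3\prod_{k<l}(1-\lambda_k\lambda_l)\prod_{k,l}(1-\lambda_k\lambda_l).
\end{equation}
Then $w\geq0$, and $w>0$ if and only if the eigenvalues of $A$ are distinct. Moreover:
\begin{enumerate}
\item $w$ and $wA$ are $(d^2+7d)$-estimable, by polynomials of degree at most $4d$.
\item For all $h\geq1$, $wA^h$ is $(d^2+7d+h-1)$-estimable.
\item With $\tilde w=w\det(I-A)\geq0$, $\tilde w$ and $\tilde w(I-A)^{-1}$ are $(d^2+8d-1)$-estimable.
\end{enumerate}
\end{theorem}

\paragraph{Consequences of Theorem \ref{th:closed}.} Point 1 shows that $T=18$ suffices with two variables, and in particular in the regression with feedback above. The same scalar weight applies to all the entries of $A$. Therefore, if an effect is non-negative for all units, so is its estimand, and if it is zero for all units, so is its estimand. By Point 2, the same weight also applies to the impulse responses $A^h$ at all horizons. Point 3 covers their sum, the long-run multiplier. The weights depend neither on intercepts and initial conditions, nor on the shocks' higher moments.

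\paragraph{Intuition.} Suppose first that we knew the coefficients $c_j$ of the unit's polynomial $\det(I-zA)=\sum_{j=0}^dc_jz^j$. By the Cayley--Hamilton theorem, $U=\sum_jc_j\Delta Y_{d+1-j}$ would be free of the intercept and the initial condition. It would be a valid instrument, whose covariances with $Y_{d+1}$ and $Y_{d+2}$ are $R$ and $AR$ for some matrix $R$. Using $d$ consecutive stretches of data, we could then estimate $\det R$ and $AR\adj(R)=A\det R$ without bias. The $c_j$s are unknown, but these infeasible statistics are polynomial in them. The determinants described in the introduction estimate any such polynomial without bias, up to a common factor, from a last stretch of data.

\paragraph{Estimation and inference.} The proof constructs $\cD$ and $\cN$ explicitly. The estimator is $\widehat A_w=\sum_i\cN_i/\sum_i\cD_i$. If $E\|Y_t\|^{8d}<\infty$ for all $t\leq T$, the central limit theorem and the delta method imply that with $T$ fixed,
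\[
\sqrt N\,\mathrm{vec}(\widehat A_w-A_w)\xrightarrow{d}\mathrm{Normal}\left(0,\frac{\mathrm{Var}(\mathrm{vec}(\cN-A_w\cD))}{E(w)^2}\right).
\]
The variance is consistently estimated by its sample analogue.

\paragraph{Units with a unit root do not bias the estimand.} $E_0\cD$ and $E_0\cN$ are polynomials in $(a,A,Y_0)$ and in the shocks' moments. Therefore, $E_0\cD\geq0$ and $E_0\cN=AE_0\cD$ extend by continuity to matrices with eigenvalues on the unit circle. Units with an eigenvalue equal to one receive a weight of zero, because $\Pi(\lambda)$ is a factor of that polynomial weight.

\subsection{Every unit can be given a strictly positive weight}

The weights in \eqref{eq:w} vanish at some natural matrices, such as $A=\rho I$ when $d\geq2$. A different construction removes all exceptions.

\begin{theorem}\label{th:strict}
Suppose Assumption \ref{as:main} holds, and let $L=83d^3$. There is a function $w^*(a,A,\Sigma)$, strictly positive at every type, such that:
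\begin{enumerate}
\item $w^*$, $w^*a$, $w^*A$, and $w^*\Sigma$ are $L$-estimable.
\item If $p$ and $q$ are polynomials of degree at most $k$ in $(a,A,\Sigma)$, then $(w^*)^{2k}q^2$ and $(w^*)^{2k}qp$ are $2kL$-estimable. Thus, if $q\neq0$ almost surely, a combination of $\theta=p/q$ with strictly positive weights is identified.
\end{enumerate}
\end{theorem}

\paragraph{Consequences of Theorem \ref{th:strict}.} Point 2 covers long-run multipliers, autocorrelations, regression coefficients between shocks, and responses to recursively ordered shocks normalized to have a unit impact. Strict positivity also makes hypotheses about the whole population identified. Variable $l$ has no effect on variable $k$ for almost every unit if and only if $E((w^*A_{kl})^2)=0$. And $A$ is almost surely constant if and only if
\[
E((w^*)^2)\,E(\|w^*A\|^2)=\|E((w^*)^2A)\|^2,
\]
where $\|\cdot\|$ is the Frobenius norm. All those moments are identified with $T=2L$.

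\subsection{Convex combinations are also identified with latent states}

We now suppose that the VAR is not directly observed:
\begin{equation}\label{eq:ss}
Y_t=\mu+Hx_t,\qquad x_t=Ax_{t-1}+\varepsilon_t,\qquad x_t\in\mathbb{R}^d,
\end{equation}
where $Y_t$ has any dimension. The type is now $(\mu,H,A,x_0,F_1,\dots,F_T)$, and Definition \ref{def:est} applies to functions of $(\mu,H,A,\Sigma)$. Let $\gamma_s=HA^s\Gamma H'$ be the unit's stationary autocovariances. If $A$ has distinct eigenvalues, the $(1,1)$ entry of $\gamma_s$ equals $\sum_k\pi_k\lambda_k^s$ for some numbers $\pi_k$, with the convention $0^0=1$.

\begin{theorem}\label{th:latent}
Suppose \eqref{eq:ss} and Assumption \ref{as:main} hold, except that $\Sigma$ may be singular. There is a function $w\geq0$ such that for every $s\geq0$, $w$ and $w\gamma_s$ are $L$-estimable for some finite $L$ depending only on $d$ and $s$. One has $w>0$ whenever $\lambda_1^{2d-1},\dots,\lambda_d^{2d-1}$ are distinct and all the $\pi_k$s are non-zero.
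\end{theorem}

\paragraph{Consequences of Theorem \ref{th:latent}.} As in Point 2 of Theorem \ref{th:strict}, we obtain convex combinations of any rational function of finitely many autocovariances. This includes the coefficients of any linear projection with finitely many lags. For instance, let earnings be the sum of a fixed effect, an AR(1) component, and an uncorrelated transitory shock. Then $d=2$, and a worker's persistence is $\gamma_2/\gamma_1$. A convex combination of persistences is identified, with strictly positive weights on all workers whose persistence and two variances are non-zero.

\section{Limits to identification}\label{sec:neg}

\begin{theorem}\label{th:neg}
Consider model \eqref{eq:model}.
\begin{enumerate}
\item For all $T\geq1$, $\eta>0$, and stable matrices $A^0$ and $A^1$, there are two populations that satisfy Assumption \ref{as:main} and have the same distribution of $(Y_0,\dots,Y_T)$, with $P(A=A^0)\geq1-\eta$ in the first and $P(A=A^1)\geq1-\eta$ in the second. In both, $A\in\{A^0,A^1\}$.
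\item If $T<d$, there are no functions $\cD$ and $\cN$ of the data such that $E_0\cD>0$ and $E_0\cN=AE_0\cD$ at every type satisfying Assumption \ref{as:main}.
\item Suppose that the shocks' positive definite variances may depend on $t$, the rest of Assumption \ref{as:main} being unchanged. If two polynomials $\cD$ and $\cN$ are such that $E_0\cD\geq0$ and $E_0\cN=AE_0\cD$ at every type, then $E_0\cD=0$ at every type.
\end{enumerate}
\end{theorem}

\paragraph{Consequences of Theorem \ref{th:neg}.} Point 1 shows that $E(A)$ is not identified in our model for any $T$, so weights cannot be avoided. Its proof uses units that rarely experience a shock, and whose data therefore say little about $A$. Point 2 shows that the number of periods in Theorem \ref{th:strict} has to grow with $d$. We do not know the exact order, which lies between $d$ and $d^3$. Point 3 shows that one cannot simply drop the assumption of constant variances, at least with polynomial moments.

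\section{Recommendations for practitioners}\label{sec:rec}

When effects may be heterogeneous, the coefficients of a pooled panel VAR should not be read as averages of unit-level effects, even for their sign. With a single variable, \eqref{eq:intro2} and \eqref{eq:intro3} offer an alternative that needs six observations per unit. With two or three variables, Theorem \ref{th:closed} needs 19 or 31 observations. Theorem \ref{th:strict} needs many more, and is mainly an identification result. We have not tried to minimize these numbers.

\medskip
Two caveats apply. First, our statistics are polynomials of high degree, so they are likely to be noisy unless $N$ is large. We have not studied their finite-sample behavior. Second, the weights in \eqref{eq:w} favor volatile units with well-separated roots. To offset this in part, one can multiply $\cD$ and $\cN$ by any non-negative function of $Y_0$, such as an inverse power of initial size, without losing convexity.

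\medskip
Finally, our model has no period effects. If such effects are added to $Y_t$, and if $E(Y_t)$ would otherwise be constant, subtracting each period's population mean restores the model. Our results do not cover period effects outside of that case.

\section{Proofs}\label{sec:proofs}

Semicolons stack matrices vertically. Symmetric polynomials have real coefficients, so they are real at the eigenvalues of a real matrix. If $A$ is stable, the products $\prod_k(1-\lambda_k)$, $\prod_{k<l}(1-\lambda_k\lambda_l)$, and $\prod_{k,l}(1-\lambda_k\lambda_l)$ are strictly positive. Indeed, along the path $uA$, $u\in[0,1]$, they are real, continuous, never zero, and equal to one at $u=0$.

\subsection{Combining estimable functions}

The $L$-estimable functions form a vector space, which contains the constants and increases with $L$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item Let $S_1,\dots,S_J$ be polynomials in $(Y_0,\dots,Y_L)$, and let $g_1,\dots,g_J$ be $L'$-estimable. If $E_0[\sum_jg_jS_j]=g(a,A,\Sigma)$ at every type, then $g$ is $(L+L')$-estimable.
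\item If $w,wg_1,\dots,wg_J$ are $L$-estimable and $f$ is a polynomial of degree at most $k$, then $w^kf(g_1,\dots,g_J)$ is $kL$-estimable.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} Conditional on the type and on the first $L$ shocks, $(Y_L,Y_{L+1},\dots)$ satisfies the model with the same $(a,A,\Sigma)$ and a new initial condition. So if $\hat g_j$ is the polynomial estimating $g_j$, then $E_L[\hat g_j(Y_L,\dots,Y_{L+L'})]=g_j$. By iterated expectations, $\sum_jS_j\,\hat g_j(Y_L,\dots,Y_{L+L'})$ has mean $g$. This proves Point 1. In particular, the product of an $L$-estimable and an $L'$-estimable function is $(L+L')$-estimable. Point 2 follows, as $w^kf$ is a linear combination of products of $k$ elements of $\{w,wg_1,\dots,wg_J\}$. \textbf{QED.}

\subsection{The expectation of a determinant}

For $z\in\mathbb{C}$, let $K(z)$ be the skew-symmetric $n\times n$ matrix, indexed by $0,\dots,n-1$, with $K_{st}(z)=z^{t-s-1}$ for $s<t$. Let $\kappa(z)=\sum_{s<t}K_{st}(z)\,e_s\wedge e_t$ be the corresponding 2-form. For $J\subset\{0,\dots,n-1\}$ with $2d$ elements, let $P_J(\lambda)$ be the coefficient of $\bigwedge_{j\in J}e_j$ in $\kappa(\lambda_1)\wedge\dots\wedge\kappa(\lambda_d)$. For a real $2d\times n$ matrix $W$, let
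\[
P_W(\lambda)=\sum_J\det(W_J)P_J(\lambda),
\]
where $W_J$ collects the columns in $J$. Equivalently, $P_W$ is the coefficient of $e_1\wedge\dots\wedge e_{2d}$ in the product of the $d$ 2-forms with matrices $WK(\lambda_k)W'$. As 2-forms commute, $P_W$ is a symmetric polynomial. Let $\mathbf 1$ denote a vector of ones.

\begin{lemma}\label{lem:det}
For $j=0,\dots,n-1$, let $\omega_j\in\mathbb{R}^{2d}$ and $x_j\in\mathbb{R}^d$ satisfy
\[
\omega_j=\bar\omega+Ox_j+\eta_j,\qquad x_{j+1}=\Phi x_j+\zeta_j,
\]
where $\bar\omega$, $O$, $\Phi$, and $x_0$ are non-random. Suppose that the pairs $(\eta_j,\zeta_j)$ are independent across $j$, with mean zero and finite moments, and that $G=E(\eta_j\zeta_j')$ does not depend on $j$. Let $X$ be the matrix with rows $\omega_j'$, and let $\lambda$ be the eigenvalues of $\Phi$. If $W\mathbf 1=0$, then
\[
E\det(WX)=(-1)^{d(d-1)/2}\det[G,O]\,P_W(\lambda).
\]
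\end{lemma}

\paragraph{Proof.} As $W\mathbf 1=0$, we can set $\bar\omega=0$. By the Cauchy--Binet formula, it suffices to compute the mean of $\bigwedge_{j\in J}\omega_j$ for each $J$ with $2d$ elements.

\medskip
Expand this product, replacing each $\omega_j$ by $Ox_j$ or $\eta_j$. As $O$ has rank at most $d$, the terms with more than $d$ factors $Ox_j$ are zero. Every other term has factors $\eta_s$ for at least $d$ distinct dates $s$, and at most $d$ factors $Ox_t$. Now substitute $x_t=\Phi^tx_0+\sum_{s<t}\Phi^{t-s-1}\zeta_s$ and expand again. By independence, a term has mean zero unless each of its factors $\eta_s$ comes with a factor involving $\zeta_s$. The remaining terms thus have exactly $d$ factors $\eta_s$, and each of their $d$ other factors involves $\zeta_s$ for a different one of those dates. Using independence again,
\begin{equation}\label{eq:match}
E\bigwedge_{j\in J}\omega_j=\sum_{\mathcal M}\operatorname{sgn}(\mathcal M)\bigwedge_{(s,t)\in\mathcal M}E\left(\eta_s\wedge O\Phi^{t-s-1}\zeta_s\right),
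\end{equation}
where $\mathcal M$ runs over the partitions of $J$ into $d$ pairs $s<t$, and $\operatorname{sgn}(\mathcal M)$ is the sign of the permutation that puts paired elements next to each other.

\medskip
The right-hand side of \eqref{eq:match} is a polynomial in $(O,G,\Phi)$, so by continuity we may assume that $\Phi$ is diagonalizable over $\mathbb{C}$. For invertible $B$, replacing $(O,G,\Phi)$ by $(OB,G(B')^{-1},B^{-1}\Phi B)$ changes neither that right-hand side nor $\det[G,O]$. So we may take $\Phi$ diagonal. With $g_k$ and $o_k$ denoting the columns of $G$ and $O$, the 2-form attached to $(s,t)$ is then $\sum_k\lambda_k^{t-s-1}g_k\wedge o_k$. The forms $g_k\wedge o_k$ commute and have square zero, so each $k$ must be assigned to exactly one pair. Hence \eqref{eq:match} equals $P_J(\lambda)\,g_1\wedge o_1\wedge\dots\wedge g_d\wedge o_d$. Reordering the vectors yields the result. \textbf{QED.}

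\subsection{Choosing the matrix $W$}

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item Let $n=3d+1+m$. For every symmetric polynomial $f$ of degree at most $m$ in each variable, $\Pi f$ is a linear combination of polynomials $P_W$ with $W\mathbf 1=0$.
\item Let $n=4d$, and let $\mathcal W$ be the finite set of matrices whose rows are $2d$ distinct vectors of the form $(e_j-e_{j-1})'$. For every $\lambda\in\mathbb{C}^d$, there is $W\in\mathcal W$ such that $P_W(\lambda)\neq0$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Point 1.} Fix a real polynomial $\varphi$ of degree at most $m$. For $b=1,\dots,d$, let
\[
r_b(z)=(z^{d-b}-z^{d+b-1})\varphi(z).
\]
For $i=1,\dots,d$, let row $i$ of $W$ be $(e_{d-i+1}-e_{d-i})'$. Let row $d+b$ list the coefficients of $z^{d+1}r_b(z)$. All rows sum to zero. The first $d$ rows are supported on $\{0,\dots,d\}$, and the others on $\{d+1,\dots,n-1\}$. Therefore,
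\[
(WK(z)W')_{i,d+b}=\Big(\sum_sW_{is}z^{d-s}\Big)\Big(\sum_tW_{d+b,t}z^{t-d-1}\Big)=(1-z)z^{i-1}r_b(z).
\]
Next, $K_{st}$ is an odd function of $t-s$, while
\[
r_b(1/u)r_{b'}(u)=\varphi(1/u)\varphi(u)\left(u^{b-b'}+u^{b'-b}-u^{b+b'-1}-u^{1-b-b'}\right)
\]
has the same coefficient on $u^j$ and $u^{-j}$ for all $j$. That coefficient is $\sum_{t-s=j}W_{d+b,s}W_{d+b',t}$, so $(WK(z)W')_{d+b,d+b'}=0$.

\medskip
Thus the 2-form with matrix $WK(z)W'$ is the sum of a form in $e_1,\dots,e_d$ and of
\[
\Big(\sum_i(1-z)z^{i-1}e_i\Big)\wedge\Big(\sum_br_b(z)e_{d+b}\Big).
\]
In a product of $d$ such 2-forms, only this second part can be used if $e_{d+1},\dots,e_{2d}$ are all to appear. Hence
\[
P_W(\lambda)=(-1)^{d(d-1)/2}\det\left[(1-\lambda_k)\lambda_k^{i-1}\right]_{k,i}\det\left[r_b(\lambda_k)\right]_{k,b}.
\]
The first determinant equals $V(\lambda)\prod_k(1-\lambda_k)$. The second is a classical Weyl denominator \citep[see][]{kra}. To evaluate it, note that $z^{d-b}-z^{d+b-1}$ is $z^{d-1}(1-z)$ times a monic polynomial of degree $b-1$ in $z+1/z$. By Vandermonde's formula,
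\begin{align*}
\det\left[r_b(\lambda_k)\right]&=\prod_k\varphi(\lambda_k)(1-\lambda_k)\lambda_k^{d-1}\prod_{k<l}\left(\lambda_l+\lambda_l^{-1}-\lambda_k-\lambda_k^{-1}\right)\\
&=V(\lambda)\prod_k\varphi(\lambda_k)(1-\lambda_k)\prod_{k<l}(\lambda_k\lambda_l-1),
\end{align*}
first for non-zero $\lambda_k$s, and then everywhere by continuity. We conclude that $P_W(\lambda)=\Pi(\lambda)\prod_k\varphi(\lambda_k)$. Seen as a polynomial in the coefficients of $\varphi$, $\prod_k\varphi(\lambda_k)$ has as its coefficients all the monomial symmetric polynomials with exponents at most $m$. Those therefore lie in the span of its values, which proves Point 1.

\paragraph{Proof of Point 2.} Let $S$ be the $n\times n$ matrix with ones just above the diagonal and zeros elsewhere. Then $K(z)=S(I-zS)^{-1}-S'(I-zS')^{-1}$, so
\[
(I-zS)K(z)(I-zS')=S-S'.
\]
As $n$ is even, $S-S'$ is invertible, and so is $K(z)$ for every $z$. Seen as an alternating form and restricted to the hyperplane $\{u\in\mathbb{C}^n:\mathbf 1'u=0\}$, $K(z)$ thus has rank at least $n-2=2(2d-1)$.

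\medskip
We use the following standard fact, a linear-algebra form of the Lefschetz theorem: if $\kappa$ is a 2-form of rank $2r$ and $\alpha\neq0$ is a $p$-form with $p<r$, then $\kappa\wedge\alpha\neq0$. To see this, choose a basis in which $\kappa=\sum_{i=1}^rf_{2i-1}\wedge f_{2i}$, and declare the monomials $f_J$ orthonormal. Let $\Lambda_i$ be the multiplication by $f_{2i-1}\wedge f_{2i}$, with adjoint $\Lambda_i^*$. Then $\Lambda_i^*$ commutes with $\Lambda_j$ for $j\neq i$, and
\[
(\Lambda_i^*\Lambda_i-\Lambda_i\Lambda_i^*)f_J=(1-|J\cap\{2i-1,2i\}|)f_J.
\]
Summing over $i$ gives $\|\kappa\wedge\alpha\|^2\geq(r-p)\|\alpha\|^2>0$.

\medskip
Applying this fact with $p=0,2,\dots,2d-2$ shows that the product of the restricted forms $K(\lambda_1),\dots,K(\lambda_d)$ is not zero. Its value at the rows of $W$ is $P_W(\lambda)$. As the vectors $e_j-e_{j-1}$ form a basis of the hyperplane, this value is non-zero for some $W\in\mathcal W$. \textbf{QED.}

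\subsection{From the eigenvalues to the matrix}

Let $\chi(z)=\det(I-zA)=\sum_{j=0}^dc_jz^j$, $U=\sum_{j=0}^dc_j\Delta Y_{d+1-j}$, and $R=(I-A)\chi(A)\Gamma$. Under Assumption \ref{as:main},
\begin{equation}\label{eq:detR}
\det R=\det\Gamma\prod_k(1-\lambda_k)\prod_{k,l}(1-\lambda_k\lambda_l)>0.
\end{equation}

\begin{lemma}\label{lem:filter}
\begin{enumerate}
\item $E_0U=0$, and $E_0[Y_{d+1+h}U']=A^hR$ for all $h\geq0$. This also holds if $\Sigma$ is singular.
\item Suppose that $vf(\lambda)$ is $L$-estimable for every symmetric polynomial $f$ of degree at most $d$ in each variable, and let $w=v\det R$. Then $w$ is $(L+d^2+d)$-estimable, and $wA^h$ is $(L+d^2+d+h)$-estimable. Moreover, $w\det(I-A)$ and $w\adj(I-A)$ are $(L+d^2+2d)$-estimable.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} By the Cayley--Hamilton theorem, $\sum_jc_jA^{d-j}=0$. As $E_0\Delta Y_t=A^{t-1}(A-I)(Y_0-\mu)$, it follows that $E_0U=0$. For $t\geq s$, the covariance conditional on the type is
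\begin{equation}\label{eq:cov}
\cov_0(Y_t,Y_s)=A^{t-s}\Gamma-A^t\Gamma A'^s.
\end{equation}
Therefore, with $t=d+1+h$,
\[
E_0[Y_tU']=\sum_jc_j(A^{h+j}-A^{h+j+1})\Gamma-A^t\Gamma\Big((A-I)\sum_jc_jA^{d-j}\Big)'=A^hR.
\]
This proves Point 1.

\medskip
Let $R_h=A^hR$. Each entry of $\det R_0$ and of $R_h\adj(R_0)=A^h\det R$ is a signed sum of products of $d$ factors. All factors are entries of $R_0$, except at most one, which is an entry of $R_h$. Point 1 also holds when the series is started at any later date, conditional on the past. So we can estimate the factors on $d$ consecutive stretches of data, placing the entry of $R_h$ last. By iterated expectations, the product of those statistics has the required mean. It involves $Y_0,\dots,Y_{d(d+1)+h}$, with $h=0$ for $\det R_0$. Its coefficients are polynomials of degree at most $d$ in $(c_1,\dots,c_d)$, and hence symmetric polynomials of degree at most $d$ in each $\lambda_k$. After multiplication by $v$, those coefficients are $L$-estimable, and Point 1 of Lemma \ref{lem:chain} applies. The last claim follows in the same way from
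\[
\det(R_0-R_1)=\det(I-A)\det R,\qquad R_0\adj(R_0-R_1)=\adj(I-A)\det R,
\]
with $d$ stretches of length $d+2$. \textbf{QED.}

\subsection{Proof of Theorem \ref{th:closed}}

Conditional on the type, apply Lemma \ref{lem:det} to $\omega_j=(Y_j;Y_{j+1})$ and $x_j=Y_j-\mu$. Here $\Phi=A$, $O=(I;A)$, $\zeta_j=\varepsilon_{j+1}$, $\eta_j=(0;\varepsilon_{j+1})$, and $G=(0;\Sigma)$. Thus $\det[G,O]=(-1)^d\det\Sigma$. By Point 1 of Lemma \ref{lem:W}, $\det\Sigma\,\Pi(\lambda)f(\lambda)$ is $(3d+1+m)$-estimable, by a polynomial of degree at most $2d$, for every symmetric $f$ of degree at most $m$ in each variable.

\medskip
Let $v=\det\Sigma\,\Pi(\lambda)V(\lambda)^2$. As $V^2$ is symmetric and has degree $2d-2$ in each variable, we can take $m=3d-2$, and the hypothesis in Point 2 of Lemma \ref{lem:filter} holds with $L=6d-1$. By \eqref{eq:detR}, $v\det R$ is the weight in \eqref{eq:w}. Points 1 to 3 follow. The statistics have degree at most $2d+2d$. Finally, $V(\lambda)^2$ is real, so $V(\lambda)^4\geq0$, with equality if and only if two eigenvalues coincide. The other factors in \eqref{eq:w} are strictly positive. \textbf{QED.}

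\subsection{Proof of Theorem \ref{th:strict}}

Say that a list of functions $g$ has \emph{cost} $L$ if there is a function $w$, strictly positive at every type, such that $w$ and $wg$ are $L$-estimable. We start from the projection of $Y_t$ on its two neighbors, which is familiar from the theory of reciprocal processes \citep{lfk}. Let
\[
\Psi=\Sigma+A\Sigma A',\quad C=\Sigma A'\Psi^{-1},\quad B=(I-CA)A,\quad\Omega=(I-CA)\Sigma.
\]
By Woodbury's formula, $\Omega=(\Sigma^{-1}+A'\Sigma^{-1}A)^{-1}$, which is positive definite. Moreover,
\begin{equation}\label{eq:recip}
B=\Omega\Sigma^{-1}A,\qquad C=\Omega A'\Sigma^{-1},\qquad I-B-C=\Omega(I-A)'\Sigma^{-1}(I-A).
\end{equation}

\paragraph{Step 1: $(B,C)$ has cost $16d$.} Let $M$ be a fixed $2d\times3d$ matrix. Apply Lemma \ref{lem:det} with $n=4d$ to $\omega_j=M(Y_{2j};Y_{2j+1};Y_{2j+2})$ and $x_j=Y_{2j}-\mu$. Here $\Phi=A^2$, $\zeta_j=A\varepsilon_{2j+1}+\varepsilon_{2j+2}$, and $\eta_j=M(0;\varepsilon_{2j+1};\zeta_j)$. Therefore,
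\[
[G,O]=M\begin{pmatrix}0&I\\ \Sigma A'&A\\ \Psi&A^2\end{pmatrix}
=M\begin{pmatrix}I&0\\B&C\\0&I\end{pmatrix}\begin{pmatrix}0&I\\ \Psi&A^2\end{pmatrix}.
\]
The second equality follows from $C\Psi=\Sigma A'$ and $B+CA^2=A$. If $M$ selects $(Y_{2j};Y_{2j+2})$, then $\det[G,O]=(-1)^d\det\Psi$. If the $l$th selected coordinate is replaced by the $k$th coordinate of $Y_{2j+1}$, this determinant is multiplied by the $(k,l)$ entry of $[B,C]$. Thus, for each $W\in\mathcal W$,
\[
v_W\equiv\det\Psi\,P_W(\lambda_1^2,\dots,\lambda_d^2)\quad\text{and}\quad v_W[B,C]
\]
are $8d$-estimable. By Point 2 of Lemma \ref{lem:W}, $w_1=\sum_{W\in\mathcal W}v_W^2>0$. By Lemma \ref{lem:chain}, $w_1$ and $w_1[B,C]$ are $16d$-estimable.

\paragraph{Step 2: with $Q=\Sigma^{-1}A$, $(Q,\mu)$ has cost $38d^2$.} Let $\nu=(I-B-C)\mu$, and
\[
\xi_t\equiv Y_t-BY_{t-1}-CY_{t+1}=\nu+(I-CA)\varepsilon_t-C\varepsilon_{t+1}.
\]
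Then $E_0\xi_1=\nu$ and $E_0[Y_1(\xi_1-\xi_2)']=\Omega$. Both statistics are affine in $(B,C)$ and involve only $Y_0,\dots,Y_3$. By Point 1 of Lemma \ref{lem:chain}, $(B,C,\Omega,\nu)$ has cost $16d+3\leq19d$, with weight $w_1$. By \eqref{eq:recip},
\[
q\equiv\det\Omega\,\det(I-B-C)>0,\qquad Q=\Omega^{-1}B,\qquad\mu=(I-B-C)^{-1}\nu.
\]
By Cramer's rule, $q$, $qQ$, and $q\mu$ are polynomials of degree at most $2d$ in $(B,C,\Omega,\nu)$. The claim follows from Point 2 of Lemma \ref{lem:chain}, with weight $w_2=w_1^{2d}q$.

\paragraph{Step 3: $(\tr A^h)_{1\leq h\leq d^2}$ has cost $78d^2$.} Let $x_t=Y_t-\mu$. For $h\geq1$,
\begin{align*}
E_0[x_1'Qx_h]&=x_0'A'\Sigma^{-1}A^{h+1}x_0+E_0[\varepsilon_1'\Sigma^{-1}A^h\varepsilon_1],\\
E_0[x_{h+1}'Qx_0]&=x_0'A'^{h+1}\Sigma^{-1}Ax_0.
\end{align*}
The two quadratic forms in $x_0$ are transposes of each other, so
\[
E_0[x_1'Qx_h-x_{h+1}'Qx_0]=\tr A^h.
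\]
The terms $\mu'Q\mu$ cancel in this statistic, so its coefficients have degree at most two in $(Q,\mu)$. By Lemma \ref{lem:chain}, the traces have cost $76d^2+d^2+1\leq78d^2$, with weight $w_3=w_2^2$.

\paragraph{Step 4: conclusion.} Take $r\leq d$ exponents $\alpha_1,\dots,\alpha_r\in\{1,\dots,d\}$. By inclusion--exclusion, the sum of $\lambda_{k_1}^{\alpha_1}\cdots\lambda_{k_r}^{\alpha_r}$ over distinct indices $k_1,\dots,k_r$ is a linear combination of products of at most $r$ power sums $\sum_k\lambda_k^h=\tr A^h$, with $h\leq d^2$. Hence every symmetric $f$ of degree at most $d$ in each variable is a polynomial of degree at most $d$ in the traces of Step 3. The hypothesis in Point 2 of Lemma \ref{lem:filter} thus holds with $v=w_3^d$ and length $78d^3$. Let $w^*=w_3^d\det R>0$. Then $w^*$ and $w^*A$ are $81d^3$-estimable. Finally,
\[
a=E_0[Y_1-AY_0],\qquad\Sigma=E_0[Y_1(A\Delta Y_1-\Delta Y_2)'],
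\]
as $A\Delta Y_1-\Delta Y_2=\varepsilon_1-\varepsilon_2$. Both statistics are affine in $A$, so $w^*a$ and $w^*\Sigma$ are $(81d^3+2)$-estimable. This proves Point 1. Point 2 follows from Point 2 of Lemma \ref{lem:chain}. \textbf{QED.}

\subsection{Proof of Theorem \ref{th:latent}}

Lemma \ref{lem:chain} still holds, with $x_L$ as the new initial condition. Let $\ell=2d-1$ and $\Phi=A^\ell$, whose eigenvalues we denote by $\lambda^\ell$. Let $y_t$ be the first coordinate of $Y_t$, and $H_1$ the first row of $H$. Apply Lemma \ref{lem:det} to $\omega_j=(y_{\ell j},\dots,y_{\ell j+\ell})'$, with state $x_{\ell j}$. The pair $(\eta_j,\zeta_j)$ is a linear function of $\varepsilon_{\ell j+1},\dots,\varepsilon_{\ell j+\ell}$, so the lemma's conditions hold. The matrix $O$ has rows $H_1A^s$, for $s=0,\dots,\ell$. Let $v=\det[G,O]\,\Pi(\lambda^\ell)$. By Point 1 of Lemma \ref{lem:W}, $vf(\lambda^\ell)$ is estimable for every symmetric polynomial $f$. By Lemma \ref{lem:chain}, so is $v^2f(\lambda^\ell)$.

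\medskip
Now let $\det(I-z\Phi)=\sum_jc_jz^j$, $q(z)=(1-z)\det(I-z\Phi)$, and
\[
U=\sum_{j=0}^dc_j\left(Y_{\ell(d+1-j)}-Y_{\ell(d-j)}\right).
\]
The process $(x_{\ell j})_j$ is a VAR with matrix $\Phi$ and stationary variance $\Gamma$. Applying Point 1 of Lemma \ref{lem:filter} to it gives $E_0U=0$ and, for all $s\geq0$,
\[
E_0[Y_{\ell(d+1)+s}U']=HA^sq(\Phi)\Gamma H'.
\]
By the Cayley--Hamilton theorem applied to $q(\Phi)$, we have $\adj q(\Phi)=\sum_jb_j\Phi^j$, a finite sum whose coefficients $b_j$ are symmetric polynomials in $\lambda^\ell$. Therefore,
\[
\det q(\Phi)\,\gamma_s=E_0\Big[\sum_jb_jY_{\ell(d+1+j)+s}U'\Big].
\]
The coefficients of this statistic are symmetric polynomials in $\lambda^\ell$, and $\det q(\Phi)>0$ is one too. By Lemma \ref{lem:chain}, $w=v^2\det q(\Phi)\geq0$ and $w\gamma_s$ are estimable.

\medskip
It remains to show that $v\neq0$ under the stated conditions. First, $\Pi(\lambda^\ell)\neq0$. Second, by \eqref{eq:cov} applied to $x_t$, row $s$ of $G$ is $H_1\Gamma A'^{\ell-s}-H_1A^s\Gamma A'^\ell$. The second terms form the matrix $O\Gamma A'^\ell$, so they do not affect $\det[G,O]$. Diagonalizing $A$ as in the proof of Lemma \ref{lem:det}, the remaining columns are $(\Gamma H_1')_k(\lambda_k^{\ell-s})_s$ and $(H_1)_k(\lambda_k^s)_s$. As $\pi_k=(H_1)_k(\Gamma H_1')_k$,
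\[
\det[G,O]=\prod_k\pi_k\;\det\left[(\lambda_k^{\ell-s})_{s,k},(\lambda_k^s)_{s,k}\right].
\]
The last factor is a homogeneous Vandermonde determinant for the $2d$ points $1/\lambda_k$ and $\lambda_k$ of $\mathbb{C}\cup\{\infty\}$. These points are distinct, so it is not zero. \textbf{QED.}

\subsection{Proof of Theorem \ref{th:neg}}

\paragraph{Point 1.} Let $a=Y_0=0$. Let each shock be standard normal with probability $\delta$, and zero otherwise. The distribution $\mathcal L(A,\delta)$ of the data is a polynomial of degree at most $T$ in $\delta$, and $\mathcal L(A,0)$ does not depend on $A$. Take $\delta_0\in(0,1/T)$ and $\delta_j=j/T$ for $j=1,\dots,T$. Let $l_0,\dots,l_T$ be the Lagrange weights that extrapolate from these nodes to $\delta=0$. Then
\[
\sum_jl_j\mathcal L(A^0,\delta_j)=\sum_jl_j\mathcal L(A^1,\delta_j).
\]
In the first population, give mass proportional to $\max(l_j,0)$ to the type $(A^0,\delta_j)$, and proportional to $\max(-l_j,0)$ to the type $(A^1,\delta_j)$. Define the second population by exchanging $A^0$ and $A^1$. By the previous display, the two have the same distribution of the data. When $\delta_0\to0$, $l_0\to1$ and the other $l_j$s tend to zero, which proves the result.

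\paragraph{Point 2.} Suppose that $\cD$ and $\cN$ exist. Let $Y_0=0$, and fix a finite set $\mathcal U\subset\mathbb{R}^d$ that is not contained in an affine hyperplane. Let the vectors $u_t=a+\varepsilon_t$ be iid on $\mathcal U$, with strictly positive probabilities. Any such distribution, together with any stable $A$, defines a type. For a fixed $A$, the data are a function of $(u_1,\dots,u_T)$, and $E_0[\cN-A\cD]$ is a homogeneous polynomial in the probabilities. It vanishes on the open simplex, so all its coefficients are zero. That is, for each tuple in $\mathcal U^T$, the sum of $\cN-A\cD$ over the tuple's permutations is zero.

\medskip
Fix a tuple. As $T<d$, there is a stable $\tilde A\neq0$ with $\tilde Au_t=0$ for all $t$. For every permutation of the tuple, $\tilde A$ and the zero matrix generate the same data. Subtracting the two corresponding identities shows that the sum of $\cD$ over permutations is zero at $A=0$. As this holds for every tuple, $E_0\cD=0$ at $A=0$, a contradiction.

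\paragraph{Point 3.} Let $w=E_0\cD$. Both $w$ and $E_0\cN$ are polynomials in $(a,A,Y_0)$ and in the shocks' moments. By continuity, $E_0\cN=AE_0\cD$ also holds at $A=I$ and $a=0$.

\medskip
Fix $Y_0$ and $A=P\operatorname{diag}(\lambda)P^{-1}$, with $P$ real and distinct $\lambda_k\in(0,1)$. Let $b_1,\dots,b_d$ be independent standard Brownian motions, and set
\[
x_t=P\left(b_1(\lambda_1^t),\dots,b_d(\lambda_d^t)\right)',\qquad Y_t=Y_0+x_t-x_0.
\]
This process has independent centered increments, so it satisfies the model with matrix $I$ and no intercept. Hence $E\cN=E\cD\cdot I$. On the other hand, $x_t-Ax_{t-1}$ is Gaussian and uncorrelated with $x_0,\dots,x_{t-1}$, and its variance $P\operatorname{diag}(\lambda_k^t(1-\lambda_k))P'$ is positive definite. Let $F_t^0$ be its distribution. Conditional on $x_0$, the same process thus satisfies the model with matrix $A$, long-run mean $\mu=Y_0-x_0$, and shock distributions $F_t^0$. Hence $E\cN=E\cD\cdot A$, and it follows that $E\cD=0$. As $w$ is non-negative and continuous in $\mu$, and $x_0$ has full support, $w=0$ for all $\mu$ at the distributions $F_1^0,\dots,F_T^0$.

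\medskip
Now let $F_1,\dots,F_T$ have mean zero and bounded densities with compact support. For a small $c>0$, we can write $F_t^0=cF_t+(1-c)\tilde F_t$ for all $t$, where $\tilde F_t$ has mean zero, a density, and finite moments. As $w$ is affine in each shock distribution and non-negative,
\[
0=w(F_1^0,\dots,F_T^0)\geq c^Tw(F_1,\dots,F_T)\geq0.
\]
Such distributions approximate any finite set of moments of any admissible distribution, so $w=0$ for all shock distributions. Finally, the matrices $A$ that we considered form an open set, and $w$ is a polynomial in $(a,A,Y_0)$. So $w=0$ at every type. \textbf{QED.}

\end{document}
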